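\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{The classification of asymptotically log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all asymptotically log del Pezzo surfaces, solving a problem of
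Cheltsov--Rubinstein, and determine their ample angles. This also classifies the
log smooth del Pezzo pairs whose coefficients are at least $2/3$. In dimension
$n$ we show that a strongly asymptotically log Fano pair has at most $2n$
boundary components, and identify the case of equality. Finally we settle the
remaining case of the Cheltsov--Rubinstein conjecture on the small angle limit
of Tian's invariant. It holds when the log anticanonical fibration has fibres of
dimension at least two, and fails for a threefold conic bundle.
\end{abstract}
\maketitle

\section{Introduction}

A smooth complex surface with ample anticanonical class is either
$\PP^1\times\PP^1$ or the blow-up of $\PP^2$ in at most eight general points.
When a boundary curve with coefficients close to one is allowed, the number of
blow-ups is no longer bounded. The resulting pairs are the candidates for
positively curved K\"ahler--Einstein metrics with small cone angles.

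Throughout, a \emph{pair} $(X,D)$ consists of a smooth complex projective
variety $X$ and a non-zero reduced simple normal crossing divisor
$D=D_1+\dots+D_r$ with irreducible components $D_i$. We write
\[
L=-K_X-D,\qquad A_\beta=L+\sum_i\beta_iD_i .
\]
Following Cheltsov--Rubinstein~\cite{CR}, the pair is \emph{asymptotically log
Fano} if $A_\beta$ is ample for a sequence of vectors $\beta\in(0,1]^r$ tending
to zero. It is \emph{strongly} so if $A_\beta$ is ample for all sufficiently
small $\beta\in(0,1]^r$. In dimension two we write $(S,C)$ and say
\emph{del Pezzo} in place of Fano.

The surfaces with $L$ ample were classified by Maeda~\cite{Mae}, and the strongly
asymptotically log del Pezzo surfaces by Cheltsov--Rubinstein~\cite{CR} (see
also~\cite{Rub}), who raised the general classification problem.
Cascini--Martinez-Garcia--Rubinstein~\cite{CMR} solved it in Picard rank at most
two. They showed that every other example is a blow-up of one of these, and
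observed that two centres on one fibre can destroy ampleness. Which blow-ups
actually occur was left open~\cite[Problem~1.1 and \S4]{CMR}. We give the full
answer.

A \emph{corner blow-up} of $(S,C)$ blows up a node of $C$ and takes the reduced
total transform as boundary. An \emph{interior blow-up} blows up a smooth point
of $C$ and takes the strict transform. A \emph{cascade} over $(S_0,C_0)$ is a
pair obtained by any sequence of corner blow-ups, followed by interior blow-ups
at any finite set of distinct smooth points of the new boundary. Either step may
be empty.

The starting pairs are listed below. On $\FF_n$ we denote by $Z$ a section with
$Z^2=-n$ and by $F$ a fibre. The third column gives the classes of the components
of $C_0$, and $n\geq0$ unless stated otherwise.
\[
\begin{array}{c||l|l|l}
 & S_0 & \text{components of }C_0 & L_0=-K_{S_0}-C_0\\ \hline\hline
\mathrm{B1} & \PP^2 & \text{a line} & \cO(2)\\
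\mathrm{B2} & \PP^2 & \text{a conic} & \cO(1)\\
\mathrm{B3} & \PP^2 & \text{two lines} & \cO(1)\\
\mathrm{B4} & \FF_0 & Z+F & Z+F\\
\mathrm{B5} & \FF_1 & Z+F & Z+2F\\
\mathrm{B6} & \FF_n & Z & Z+(n+2)F\\
\mathrm{B7} & \FF_n & Z,\ F & Z+(n+1)F\\
\mathrm{B8} & \FF_n,\ n\geq2 & F,\ Z,\ F & Z+nF\\ \hline
\mathrm{R1} & \FF_n,\ n\leq1 & 2Z+(n+1)F & F\\
\mathrm{R2} & \FF_1 & Z+F,\ Z+F & F\\
\mathrm{R3} & \FF_n & Z,\ Z+(n+1)F & F\\
\mathrm{R4} & \FF_n & Z,\ F,\ Z+nF & F\\
\mathrm{R5} & \FF_n & Z,\ Z+nF & 2F
\end{array}
\]
Every cascade over B1--B8 is called \emph{admissible}. A cascade over R1--R5 is
admissible if no fibre that is not a component of $C_0$ passes through two of the
centres, infinitely near centres included.

\begin{thm}\label{thm:main}
A pair $(S,C)$ is asymptotically log del Pezzo if and only if it is one of the
following:
\begin{enumerate}
\item an admissible cascade over a pair in the table;
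\item a pair obtained by zero or more corner blow-ups from $(S',C'+B)$, where
$(S',C')$ is as in \textup{(i)} with $C'$ connected, and $B\in|-K_{S'}-C'|$ is a
smooth irreducible curve meeting $C'$ transversally at smooth points;
\item a del Pezzo surface with a smooth anticanonical curve;
\item a pair obtained by one or more corner blow-ups from a del Pezzo surface
with an irreducible nodal anticanonical curve.
\end{enumerate}
For each of these pairs and each $\beta\in(0,1]^r$, the divisor $A_\beta$ is
ample if and only if
\[
L\cdot C_i+\sum_j(C_i\cdot C_j)\beta_j>0\qquad\text{for }i=1,\dots,r.
\]
\end{thm}

That the ample angles form a polytope was known~\cite[Theorem~1.4]{CMR}. The
last assertion shows that the boundary components give all of its non-trivial
inequalities. Our next result makes the word `asymptotically' effective in every
dimension.

\begin{thm}\label{thm:gap}
Let $(X,D)$ be a pair of dimension $n\geq2$, and suppose that $A_\beta$ is ample
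for some $\beta\in(0,\frac1{n+1}]^r$. Then either $(X,D)$ is asymptotically log
Fano, or $X\cong\PP^n$ and $\deg D=n+2$. The constant $\frac1{n+1}$ is optimal.
\end{thm}

The boundary in Theorem~\ref{thm:main} can have any number of components. In the
strong case it has at most four~\cite[Corollary~1.3]{CR}, and
Cheltsov--Rubinstein asked for such a bound in all dimensions.

\begin{thm}\label{thm:components}
Let $(X,D)$ be a strongly asymptotically log Fano pair of dimension $n$, and let
$\kappa$ be the Iitaka dimension of $L$. Then $r\leq2n-\kappa$, and this is sharp
for every $\kappa$. Moreover $r=2n$ if and only if $(X,D)$ is $(\PP^1)^n$ with its
toric boundary.
\end{thm}

For ample $L$ this is Maeda's bound $r\leq n$. For $L\sim0$, compare
Mauri--Moraga~\cite{MM}, who show that a log Calabi--Yau boundary decomposes into
at most $2n$ movable divisors.

Our last result concerns Tian's invariant. For a $\QQ$-divisor $M$ set
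\[
\alpha(X,\Delta;M)=\inf\{\lct(X,\Delta;G): 0\leq G\sim_\QQ M\},
\]
omitting $\Delta$ when it is zero. Let $(X,D)$ be asymptotically log Fano with
$D$ irreducible. For small rational $\beta>0$ put
\[
\alpha_\beta=\alpha(X,(1-\beta)D;A_\beta),\qquad
\alpha_*=\min\{1,\ \alpha(X;L),\ \alpha(D;-K_D)\}.
\]
Cheltsov--Rubinstein computed $\lim_{\beta\to0}\alpha_\beta$ when $\kappa=0$ or
$\kappa=n$. For $0<\kappa<n$ they conjectured that the limit is $\alpha_*$, and
proved this for surfaces~\cite[Conjecture~1.11(iv)]{CR}. Here $L$ and $-K_D$ are
in general only semiample, and we use the definition above for their invariants.

\begin{thm}\label{thm:alpha}
If $0<\kappa\leq n-2$ then $\lim\alpha_\beta=\alpha_*$. If $0<\kappa=n-1$ then
$\liminf\alpha_\beta\geq\alpha_*$, and there is such a pair of dimension three
with $\lim\alpha_\beta=\frac12$ and $\alpha_*\leq\frac13$.
\end{thm}

The existence part of Theorem~\ref{thm:main} is proved in
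\S\ref{sec:constructions}, using a criterion in which the angles do not appear.
The list is shown to be complete in \S\ref{sec:proof}. There we select extremal
contractions by how they meet a distinguished curve, as in the directed minimal
model programs of Corti--Heuberger~\cite{CH} and Cavey--Prince~\cite{CP}. The word
cascade is borrowed from Reid--Suzuki~\cite{RS}. The other three theorems are
proved in \S\S\ref{sec:angles}--\ref{sec:tian}.

\section{Preliminaries on Pairs}

\subsection{Asymptotically log Fano pairs}
Since $A_{t\beta}=(1-t)L+tA_\beta$, a pair is asymptotically log Fano if and only
if $L$ is nef and $A_\beta$ is ample for one $\beta\in\RR_{>0}^r$.

If $A_\beta$ is ample for some $\beta\in(0,1]^r$, then $X$ is of Fano type. Hence
$X$ is rationally connected~\cite{Zha}, the cone $\NE(X)$ is generated by
finitely many curves, and nef divisors on $X$ are
semiample~\cite[Chapter~3]{KM}. In particular asymptotically log del Pezzo
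surfaces are rational.

If $\pi\colon(S,C)\to(S_0,C_0)$ is a corner or interior blow-up, then
$L=\pi^*L_0$. The push-forward of an ample divisor under a birational morphism of
smooth surfaces is ample. Thus if $(S,C)$ is asymptotically log del Pezzo, so is
$(S_0,C_0)$.

\subsection{The shape of the boundary}
Let $g_i$ be the genus of $C_i$ and put $v_i=(C-C_i)\cdot C_i$. Adjunction gives
\begin{equation}\label{eq:adj}
L\cdot C_i=2-2g_i-v_i .
\end{equation}
The following is essentially~\cite[Lemma~3.5]{CR}. A single smooth rational curve
counts as a chain.

\begin{lem}\label{lem:shape}
Let $S$ be rational and $L$ nef. If $L\sim0$, then $C$ is an elliptic curve or a
cycle of rational curves. Otherwise $C$ is a disjoint union of chains of rational
curves.
\end{lem}
\begin{proof}
By \eqref{eq:adj} each connected component of $C$ is an elliptic curve, a cycle
or a chain, and $L$ is positive on the ends of a chain. Since $S$ is rational,
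\[
h^0(S,-L)=h^2(S,\cO(-C))=h^1(C,\cO_C),
\]
and this is the number of connected components which are not chains. If it is
positive, then $-L$ is effective and $L$ is nef, so $L\sim0$. In that case the
number is one, and there are no chains.
\end{proof}

\subsection{An ampleness criterion}

\begin{dfn}
An irreducible curve $\Gamma\subset S$ is \emph{null} if
$\Gamma\cap C=\varnothing$ and $L\cdot\Gamma=0$.
\end{dfn}

\begin{pro}\label{pro:criterion}
Let $S$ be rational and $L$ nef.
\begin{enumerate}
\item If there is no null curve and $\beta\in\RR^r_{>0}$, then $A_\beta$ is ample
if and only if $A_\beta\cdot C_i>0$ for all $i$.
\item If $L\not\sim0$, then $(S,C)$ is asymptotically log del Pezzo if and only
if there is no null curve.
\item If $L\sim0$, then $(S,C)$ is asymptotically log del Pezzo if and only if
there is no null curve and some divisor supported on $C$ has positive square.
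\end{enumerate}
\end{pro}
\begin{proof}
Suppose that there is no null curve and that $A_\beta\cdot C_i>0$ for all $i$.
For an irreducible curve $\Gamma\not\subset C$, all terms of
\[
A_\beta\cdot\Gamma=L\cdot\Gamma+\sum_i\beta_i\,C_i\cdot\Gamma
\]
are non-negative, and they all vanish only if $\Gamma$ is null. So $A_\beta$ is
positive on every curve. Then $A_\beta\cdot L\geq0$, and
\[
A_\beta^2=A_\beta\cdot L+\sum_i\beta_i\,A_\beta\cdot C_i>0 .
\]
The Nakai--Moishezon criterion for real divisors~\cite[Theorem~2.3.18]{Laz} now
gives (i).

The conditions in (ii) and (iii) are clearly necessary. To prove that they are
sufficient, it is enough to solve the inequalities in (i).

If $L\not\sim0$, fix $N\geq1$ with $N\geq-C_i^2$ for all $i$. On each chain
$C_1,\dots,C_k$ of $C$ put $\beta_j=\varepsilon N^j$. For $1<j<k$ we have
\[
A_\beta\cdot C_j=\beta_{j-1}+(C_j^2+N)\beta_j>0 .
\]
On the ends of the chain $L$ is positive, and hence so is $A_\beta$ for small
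$\varepsilon>0$.

If $L\sim0$, the symmetric matrix $(C_i\cdot C_j)$ has non-negative off-diagonal
entries, and it is irreducible because $C$ is connected. By the
Perron--Frobenius theorem its largest eigenvalue $\lambda$ has an eigenvector
$\beta$ with positive entries. By hypothesis $\lambda>0$, so
$A_\beta\cdot C_i=\lambda\beta_i>0$.
\end{proof}

For cycles, part (iii) is familiar from the theory of positive Looijenga pairs,
from which we also take the names of the two blow-ups; see~\cite{Fri,GHK}.

\section{Constructions}\label{sec:constructions}

We show that the pairs in Theorem~\ref{thm:main} are asymptotically log del
Pezzo. In a cascade $(S,C)\to(S_0,C_0)$ every exceptional curve is contained in
$C$ or meets $C$. So a null curve must be the strict transform of a curve
$\Gamma_0\not\subset C_0$ with $L_0\cdot\Gamma_0=0$.

\subsection{Case $L^2>0$}

\begin{pro}\label{pro:big}
Every cascade over \textup{B1--B8} is asymptotically log del Pezzo.
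\end{pro}
\begin{proof}
For B1--B7 the divisor $L_0$ is ample. For B8 it is nef, and the only curve on
which it vanishes is $Z\subset C_0$. So there is no null curve, and
Proposition~\ref{pro:criterion}(ii) applies.
\end{proof}

\begin{eg}
Start from two lines in $\PP^2$ and make any sequence of corner blow-ups. One may
then blow up arbitrarily many distinct smooth boundary points on each component
of the resulting chain. No condition on their position is needed.
\end{eg}

\subsection{Case $L^2=0$ and $L\not\sim0$}

\begin{pro}\label{pro:ruled}
A cascade over \textup{R1--R5} is asymptotically log del Pezzo if and only if it
is admissible.
\end{pro}
\begin{proof}
The curves on which $L_0$ vanishes are the fibres. Let $\Gamma$ be the strict
transform of a fibre which is not contained in $C_0$ and passes through $m$
centres. Then $L\cdot\Gamma=0$, and so
\[
C\cdot\Gamma=-K_S\cdot\Gamma=2-m .
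\]
Thus $m\leq2$, and $\Gamma$ is null exactly when $m=2$. Apply
Proposition~\ref{pro:criterion}(ii).
\end{proof}

\begin{rem}
Infinitely near centres affect admissibility in only one way. If the node of R2
or R3 is blown up, the fibre through it meets the exceptional curve at a smooth
point of the boundary. That point must not be blown up. The corner blow-ups
themselves are never restricted.
\end{rem}

\subsection{Case $L\sim0$}
Except for R5, the system $|L_0|$ is free and its general member is irreducible.
So a curve $B$ as in Theorem~\ref{thm:main}(ii) exists on every admissible
cascade with connected boundary.

\begin{pro}\label{pro:cycles}
The pairs in Theorem~\ref{thm:main}\textup{(ii)--(iv)} are asymptotically log del
Pezzo.
\end{pro}
\begin{proof}
All of these pairs have $L\sim0$. By Proposition~\ref{pro:criterion}(iii) we must
check that the boundary meets every curve and supports a divisor of positive
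square. Both properties are preserved by corner blow-ups. Both hold for an
anticanonical curve on a del Pezzo surface, which settles (iii) and (iv).

In (ii) we have $B\sim-K_{S'}-C'$. A curve disjoint from $C'+B$ would therefore
be null for $(S',C')$, which is impossible. Also $B^2\geq0$, and $B\cdot C'=2$ by
\eqref{eq:adj}. Hence $(NB+C')^2>0$ for large $N$.
\end{proof}

\begin{rem}
A pair may have several presentations in Theorem~\ref{thm:main}, for example
because of elementary transformations of ruled surfaces.
\end{rem}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first find the end points of the contractions. They could be read off
from~\cite[Proposition~5.1]{CMR} once the Picard rank is bounded, but a direct
argument is short.

\begin{pro}\label{pro:minimal}
Let $(S,C)$ be asymptotically log del Pezzo with $L\not\sim0$. If $L\cdot E>0$
for every $(-1)$-curve $E$, then $(S,C)$ is in the table.
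\end{pro}
\begin{proof}
Since $C$ is effective and non-zero, there is an extremal ray $R$ with
$C\cdot R>0$. As $-K_S=L+C$, this ray is $K_S$-negative. It is not spanned by a
$(-1)$-curve $E$, since that would give $1=L\cdot E+C\cdot E\geq2$. Hence either
$S=\PP^2$, which gives B1--B3, or $S=\FF_n$ with $C\cdot F\in\{1,2\}$.

Recall that $-K_{\FF_n}\sim2Z+(n+2)F$, and that a section other than $Z$ has
class $Z+kF$ with $k\geq n$. When $n=0$ we choose $Z$ to be a component of $C$ if
possible.

Suppose that $C\cdot F=2$. Then $L\sim cF$ with $c\geq1$, and $C\cdot Z=2-n-c$.
If $Z\subset C$, the rest of $C$ consists of a section of class $Z+kF$ with
$k\geq n$ and of $j$ fibres, where $k+j=n+2-c$. The three solutions are R3, R4 and
R5. If $Z\not\subset C$, then $n+c\leq2$. For $n=1$ the curve $C$ is the pull-back
of a reduced plane conic which misses the point blown up, and we obtain R1 or R2.
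For $n=0$ no component of $C$ lies in $|Z|$. This forces $c=1$ and $C$
irreducible, and we obtain R1.

Suppose that $C\cdot F=1$. Then $C$ consists of a section of class $Z+kF$ and $j$
fibres, and $L\cdot Z=2-k-j\geq0$. If $k+j\leq1$ we obtain B4--B7. Let $k+j=2$, so
that $L\cdot Z=0$. The hypothesis excludes $n=1$. If $n=0$ then $C\cdot Z=2$, and
exchanging the rulings returns us to the previous case. If $n\geq2$ and $k>0$,
then $n=k=2$ and $j=0$, so $Z$ is null, which is impossible. The remaining case
is B8.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was proved in \S\ref{sec:constructions}, and the last assertion is
Proposition~\ref{pro:criterion}(i). Let $(S,C)$ be asymptotically log del Pezzo.

Suppose first that $L\not\sim0$, so that $C$ is a union of chains. A
$(-1)$-curve $E$ with $L\cdot E=0$ has $C\cdot E=1$. If $E\not\subset C$, its
contraction is the inverse of an interior blow-up. If $E\subset C$, then by
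\eqref{eq:adj} it has two neighbours in its chain, and its contraction is the
inverse of a corner blow-up. Contract such curves for as long as possible. By
Proposition~\ref{pro:minimal} we reach a pair in the table.

An interior blow-up is an isomorphism near the nodes of the boundary and creates
no new nodes. So we may perform all the corner blow-ups first. No interior centre
lies on the exceptional curve of an earlier interior blow-up, because the strict
transform of that curve would be null. Thus $(S,C)$ is a cascade, and it is
admissible by Proposition~\ref{pro:ruled}. This is case (i).

Now suppose that $L\sim0$. If $C$ is smooth, then $A_\beta\sim_\RR-\beta K_S$ and
we are in case (iii). Otherwise $C$ is a cycle. As long as $r\geq3$ and some
component is a $(-1)$-curve, contract it. This is the inverse of a corner
blow-up, so it suffices to treat the final pair.

If $r=2$ and one component is a $(-1)$-curve, contract it too. The other
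component becomes an irreducible nodal anticanonical curve. A positive multiple of
this curve is the push-forward of an ample $A_\beta$, so we are in case (iv).

Otherwise no component is a $(-1)$-curve. For ample $A_\beta$ we have
\[
0<A_\beta\cdot C=\sum_i\beta_i(C_i^2+2),
\]
so some component $B$ has $B^2\geq0$. Then $C'=C-B$ is a chain, and
$-K_S-C'\sim B$ is nef and non-zero. A null curve for $(S,C')$ is different from
$B$, since $B$ meets $C'$. It is therefore disjoint from $B$, and so is null for
$(S,C)$, which is impossible. By Proposition~\ref{pro:criterion}(ii) the pair
$(S,C')$ is asymptotically log del Pezzo. By the first part of the proof it is as
in (i), and we are in case (ii).
\end{proof}

\section{Pairs with larger angles}\label{sec:angles}

The \emph{length} of a $K_X$-negative extremal ray is the least anticanonical
degree of a rational curve in it. By Mori's cone theorem it is at most
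$\dim X+1$. If equality holds, the Ionescu--Wi\'sniewski inequality~\cite{Wis}
shows that the ray contracts $X$ to a point. Then $X$ is a projective space by
Cho--Miyaoka--Shepherd-Barron~\cite{CMSB}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $L$ is nef we are done. Otherwise choose an extremal ray $R$ with
$L\cdot R<0$, and an irreducible curve $\Gamma_0$ spanning it. Put
$I=\{i:D_i\cdot R<0\}$. Let $W$ be the component of the smooth variety
$\bigcap_{i\in I}D_i$ which contains $\Gamma_0$, with $W=X$ if $I$ is empty.

For a curve $\Gamma\subset W$ with class in $R$ put
\[
k=-K_W\cdot\Gamma,\qquad d=\sum_{j\notin I}D_j\cdot\Gamma\geq0 .
\]
By adjunction $L\cdot\Gamma=k-d$, so $d\geq k+1$. On the other hand
\[
0<A_\beta\cdot\Gamma\leq k-d+\frac d{n+1},
\]
that is, $nd<(n+1)k$. Together these inequalities give $k>n$.

The preimage of $R$ in $\NE(W)$ is a face, and it contains the $K_W$-negative
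class of $\Gamma_0$. So it contains a $K_W$-negative extremal ray. We have just
shown that this ray has length greater than $n$. Hence $W=X\cong\PP^n$. Taking
$\Gamma$ to be a line gives
\[
n+2\leq\deg D<(n+1)^2/n<n+3 .
\]

For optimality, let $D\subset\PP^{n-1}\times\PP^1$ be the pull-back of $n+1$
general hyperplanes of $\PP^{n-1}$. Then $L$ is not nef, but $A_\beta$ is ample
whenever all $\beta_i>\frac1{n+1}$.
\end{proof}

\begin{cor}
Let $(S,C)$ be a pair, and let $\Delta=\sum a_iC_i$ with $\frac23\leq a_i<1$. Then
$-(K_S+\Delta)$ is ample if and only if one of the following holds:
\begin{enumerate}
\item $(S,C)$ is listed in Theorem~\ref{thm:main}, and the numbers
$\beta_i=1-a_i$ satisfy the inequalities given there;
\item $S=\PP^2$, the curve $C$ is a quartic, and $\sum a_i\deg C_i<3$.
\end{enumerate}
\end{cor}

Taking $a_i=1-1/m_i$, this classifies the smooth Fano orbifold surfaces, in the
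sense of Campana, whose multiplicities $m_i$ are finite and at least three.

\section{Counting Boundary Components}\label{sec:components}

In this section $(X,D)$ is strongly asymptotically log Fano. Write
$D_I=\sum_{i\in I}D_i$. Passing to limits of ample classes, we find an integer
$m\geq2$ such that $mL+D_I$ is nef for every subset $I$, and $mL+D$ is ample.

Let $\varphi\colon X\to Y$ be the morphism with connected fibres defined by $L$,
so that $\dim Y=\kappa$. Call $D_i$ \emph{vertical} if $\varphi(D_i)\neq Y$, and
\emph{horizontal} otherwise.

\begin{lem}\label{lem:vertical}
At most $\kappa$ components of $D$ are vertical.
\end{lem}
\begin{proof}
Let $V$ index the vertical components. We first show that they have a common
point. For some $k>0$ the class $kL-D_V$ is effective. Adding the ample class
$mL+D$ shows that $(m+k)L+D-D_V$ is big. It follows that $mL+D-D_I$ is nef and big
for every $I\subset V$. Now
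\[
-D_I=K_X+\Big(1-\frac1m\Big)(D-D_I)+\frac1m(mL+D-D_I).
\]
By Kawamata--Viehweg vanishing, $\chi(\cO_X(-D_I))=h^0(\cO_X(-D_I))$. This is $1$
if $I$ is empty and $0$ otherwise. The Koszul complex of
$W=\bigcap_{i\in V}D_i$ then gives $\chi(\cO_W)=1$. So $W$ contains a point $x$.

The divisor $N=L+\sum_{i\in V}(mL+D_i)$ is nef, hence semiample. It is trivial on
a general fibre of $\varphi$, so the morphism it defines has image of dimension at
most $\kappa$. Let $T$ be an irreducible component through $x$ of a fibre of this
morphism. Then $\dim T\geq n-\kappa$.

Each nef summand of $N$ is numerically trivial on $T$. Hence so is $D_i$ for
$i\in V$. Since $D_i$ meets $T$, it contains $T$. Thus $T\subset W$, and
$|V|=\operatorname{codim}W\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
We use induction on $n$. Suppose first that $\kappa\geq1$. If $\kappa=n$ there are
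no horizontal components. If $\kappa<n$, let $G$ be a general fibre of $\varphi$.
Then $D|_G\equiv-K_G$ is an ample simple normal crossing divisor. Each $D_i|_G$ is
smooth and nef, so its connected components are nef. Hence $(G,D|_G)$ is strongly
asymptotically log Fano, and by induction there are at most $2(n-\kappa)$
horizontal components. With Lemma~\ref{lem:vertical} this gives $r\leq2n-\kappa$.

Suppose that $\kappa=0$, and assume as we may that $r\geq2$. Each $D_i$ is nef,
with Iitaka dimension $\kappa_i\geq1$. The pair $(X,D-D_i)$ is strongly
asymptotically log Fano, and its log anticanonical class is $D_i$. The previous
case gives $r-1\leq2n-\kappa_i$, so $r\leq2n$.

If $r=2n$, then $\kappa=0$ and equality holds throughout. So each $D_i$ defines a
fibration $\varphi_i\colon X\to\PP^1$, for which exactly one other component
$D_{i'}$ is vertical. Being nef and vertical, $D_i$ and $D_{i'}$ are the supports
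of fibres. The general fibre is Fano, so $\varphi_i$ has a section by
Graber--Harris--Starr~\cite{GHS}, and these two fibres are reduced.

The components of $D$ therefore fall into $n$ couples. The corresponding
fibrations give a morphism $g\colon X\to(\PP^1)^n$ which pulls back the toric
boundary to $D$. Since $D$ is ample, $g$ is finite and surjective. Since
$K_X\equiv g^*K_{(\PP^1)^n}$, its ramification divisor is zero. So $g$ is
\'etale, and hence an isomorphism.

Finally, the bound is attained by the product of $n-\kappa$ copies of
$(\PP^1,0+\infty)$ and the pair formed by $\PP^\kappa$ and $\kappa$ coordinate
hyperplanes.
\end{proof}

\section{Tian's Invariant}\label{sec:tian}

\subsection{The small angle limit}
Let $T$ be a closed positive $(1,1)$-current on a projective manifold, and let
$c(T)$ be its complex singularity exponent. This is the log canonical threshold
when $T$ is an effective $\QQ$-divisor. We use three results.
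\begin{enumerate}
\item The function $c$ is lower semicontinuous under weak
convergence~\cite{DK}.
\item We have $c(T)=\inf_EA(E)/\nu(T,E)$. Here $E$ runs over prime divisors over
the manifold, $A(E)$ is the log discrepancy, and $\nu(T,E)$ is the generic Lelong
number along $E$ of the pull-back of $T$~\cite{BFJ}.
\item If $D$ is a smooth divisor and $G\geq0$ does not contain it, then $(X,D+G)$
is log canonical near $D$ if and only if $(D,G|_D)$ is log canonical~\cite{Kaw}.
\end{enumerate}

\begin{lem}\label{lem:semicontinuity}
Let $M$ be a semiample divisor on a projective manifold $V$. If the numerical
classes of effective $\QQ$-divisors $G_j$ converge to that of $M$, then
$\liminf\lct(V;G_j)\geq\alpha(V;M)$.
\end{lem}
\begin{proof}
The currents $[G_j]$ have bounded mass, so we may assume that they converge to a
current $T\in c_1(M)$. By (i) and (ii) it suffices to show that, for every $E$,
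\[
\nu(T,E)\leq\sup\{\ord_EG:0\leq G\sim_\QQ M\}.
\]
Write $M\sim_\QQ\psi^*H$, where $\psi\colon V\to V_0$ is a morphism with connected
fibres onto a normal variety and $H$ is ample. Take a potential of $T$ with
respect to the pull-back of a smooth form representing $H$. It is
plurisubharmonic, and hence constant, on each smooth fibre. Being bounded above,
it descends to any smooth model $V_1\to V_0$. So $T$ is the pull-back of a closed
positive current $T_1\in c_1(H)$ on $V_1$.

If $E$ dominates $V_0$, then $\nu(T,E)=0$. Otherwise choose $V_1$ so that $\ord_E$
restricts to $\mu\ord_P$ for a prime divisor $P\subset V_1$. Then
$\nu(T,E)=\mu\,\nu(T_1,P)$. The class $H-\nu(T_1,P)P$ is pseudoeffective and $H$ is
big. Hence $H-tP$ is big for rational $0\leq t<\nu(T_1,P)$. This gives an
effective $G\sim_\QQ M$ with $\ord_EG\geq\mu t$, as required.
\end{proof}

\begin{pro}\label{pro:limit}
If $0<\kappa<n$ then $\liminf\alpha_\beta\geq\alpha_*$. If moreover
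$\kappa\leq n-2$ then $\lim\alpha_\beta=\alpha_*$.
\end{pro}
\begin{proof}
Let $\varphi\colon X\to Y$ be the fibration defined by $L$. The divisor $D$ is
ample on a general fibre.

Fix $0<t<\alpha_*$ and let $0\leq G\sim_\QQ A_\beta$. Write $G=eD+G'$, where $G'$
does not contain $D$. Restricting to a general fibre gives $e\leq\beta$, so the
class of $G'$ tends to $L$ as $\beta\to0$. By Lemma~\ref{lem:semicontinuity},
both $(X,tG')$ and $(D,tG'|_D)$ are log canonical for all such $G$ once $\beta$ is
small. By (iii), so is $(X,D+tG')$. Since $1-\beta+te\leq1$, we obtain
$\alpha_\beta\geq t$.

Conversely, let $0\leq G\sim_\QQ L$. Then $G$ is vertical, so it does not contain
$D$. Testing $\alpha_\beta$ on $G+\beta D$ gives
\[
\limsup\alpha_\beta\leq\min\{1,\lct(X,D;G)\}
\leq\min\{1,\ \lct(X;G),\ \lct(D;G|_D)\}.
\]
If $\kappa\leq n-2$, then $D$ meets a general fibre in a connected set, because it
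is ample there. Hence $\varphi_*\cO_D=\cO_Y$. Every effective $\QQ$-divisor
$\QQ$-linearly equivalent to $-K_D=L|_D$ is therefore of the form $G|_D$. Taking
the infimum over $G$ gives $\limsup\alpha_\beta\leq\alpha_*$.
\end{proof}

\subsection{A conic bundle}
Let $S$ be the blow-up of $\PP^2$ in two points, with exceptional curves
$E_1,E_2$ and line class $H$. Let $\ell\sim H-E_1-E_2$ be the third $(-1)$-curve.
The class $F=H-E_2$ defines a fibration $u\colon S\to\PP^1$ with one singular
fibre $u^{-1}(u_0)=\ell+E_1$. The curve $E_2$ and a general $\sigma\in|H-E_1|$ are
disjoint sections. There is a $\CC^*$-action on $S$ which preserves each fibre and
fixes these two sections.

Let $\Lambda\subset\PP^1\times\PP^1$ be the graph of a double cover
$\PP^1\to\PP^1$ which is not branched over $u_0$. Put
\[
X=\PP^1\times S,\qquad p=\mathrm{id}\times u\colon X\to\PP^1\times\PP^1,\qquad
D=p^*\Lambda .
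\]
Then $D$ is smooth and irreducible. We use the same letters for divisors on $S$
and their pull-backs to $X$, and write $h$ for the class of
$\{\mathrm{pt}\}\times S$. Thus
\[
D\sim2h+F,\qquad L\sim2H-E_1\sim F+\ell+2E_2 .
\]
The divisor $L$ is nef with $\kappa=2$. Since $X$ is Fano,
$A_\beta=(1-\beta)L-\beta K_X$ is ample for $0<\beta\leq1$. So $(X,D)$ is
asymptotically log Fano.

\begin{pro}\label{pro:example}
For this pair $\alpha(D;-K_D)\leq\frac13$, while
$\frac1{2+4\beta}\leq\alpha_\beta\leq\frac12$.
\end{pro}
\begin{proof}
The fibration $D\to\Lambda$ has two singular fibres, $\ell'+E_1'$ and
$\ell''+E_1''$. We have $F|_D\sim2(\ell'+E_1')$ and $\ell|_D=\ell'+\ell''$. So
$|-K_D|$ has a member which contains $\ell'$ with multiplicity three. This proves
the first inequality. The divisor $F+\ell+2E_2+\beta D$ shows that
$\alpha_\beta\leq\frac12$.

Put $t=1/(2+4\beta)$ and let $0\leq G\sim_\QQ A_\beta$. We must show that
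$(X,(1-\beta)D+tG)$ is log canonical. The $\CC^*$-action preserves $D$, so by
semicontinuity we may replace $G$ by an invariant limit. Then
\[
G=xE_2+y\sigma+a\ell+bE_1+p^*G_0,\qquad p^*G_0\sim_\QQ2\beta h+gF,
\]
where $G_0$ does not contain $\PP^1\times\{u_0\}$. Intersecting with the curves
$F$, $\sigma$ and $E_2$ in $\{\mathrm{pt}\}\times S$ gives
\[
x+y=2,\qquad b+g=1+\beta,\qquad a+g=x+\beta .
\]
In particular $tx$, $ty$, $ta$ and $tb$ are at most $1$, and $g\leq1+\beta$.

Let $q$ be a point of $\ell+E_1$. The curves among $E_2,\ell,E_1,\sigma$ which
pass through $q$ are smooth and transversal, and there are at most two of them.
Add a general curve through $q$ if there is only one, and raise both coefficients
to $1$. Applying (iii) twice reduces log canonicity along $\PP^1\times\{q\}$ to
that of the restriction of $(1-\beta)D+t\,p^*G_0$ to this curve. The restriction
of $D$ is reduced, so all coefficients are at most $1-\beta+2t\beta\leq1$.

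Away from $u_0$, the map $p$ is a $\PP^1$-bundle with disjoint sections $E_2$ and
$\sigma$. So it remains to show that
$(\PP^1\times\PP^1,(1-\beta)\Lambda+tG_0)$ is log canonical. Write
$G_0=e\Lambda+G_1$, where $G_1$ does not contain $\Lambda$. Then $e\leq\beta$, so
the coefficient of $\Lambda$ is at most $1$. Along $\Lambda$ the claim follows from
(iii), because
\[
G_1\cdot\Lambda\leq G_0\cdot\Lambda=2\beta+2g\leq1/t .
\]
Elsewhere it holds because every multiplicity of $G_1$ is at most
$2\beta+g\leq1/t$.
\end{proof}

Propositions~\ref{pro:limit} and~\ref{pro:example} together prove
Theorem~\ref{thm:alpha}.

\begin{thebibliography}{99}

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and
plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem{CMR} P.~Cascini, J.~Martinez-Garcia and Y.~A.~Rubinstein, \emph{On the
body of ample angles of asymptotically log Fano varieties}, arXiv:2007.15595.

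\bibitem{CP} D.~Cavey and T.~Prince, \emph{Del Pezzo surfaces with a single
$1/k(1,1)$ singularity}, J. Math. Soc. Japan \textbf{72} (2020).

\bibitem{CR} I.~A.~Cheltsov and Y.~A.~Rubinstein, \emph{Asymptotically log Fano
varieties}, Adv. Math. \textbf{285} (2015), 1241--1300; arXiv:1308.2503.

\bibitem{CMSB} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron,
\emph{Characterizations of projective space and applications to complex
symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002).

\bibitem{CH} A.~Corti and L.~Heuberger, \emph{Del Pezzo surfaces with
$\frac13(1,1)$ points}, Manuscripta Math. \textbf{153} (2017).

\bibitem{DK} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem{Fri} R.~Friedman, \emph{On the geometry of anticanonical pairs},
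arXiv:1502.02560.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log
Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity},
Invent. Math. \textbf{167} (2007).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem{Mae} H.~Maeda, \emph{Classification of logarithmic Fano threefolds},
Compositio Math. \textbf{57} (1986).

\bibitem{MM} M.~Mauri and J.~Moraga, \emph{Birational complexity and dual
complexes}, arXiv:2402.10136.

\bibitem{RS} M.~Reid and K.~Suzuki, \emph{Cascades of projections from log del
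Pezzo surfaces}, in Number theory and algebraic geometry, London Math. Soc.
Lecture Note Ser. \textbf{303}, 2003.

\bibitem{Rub} Y.~A.~Rubinstein, \emph{Classification of strongly asymptotically
log del Pezzo flags and surfaces}, arXiv:2006.16369.

\bibitem{Wis} J.~A.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano
manifolds}, J. Reine Angew. Math. \textbf{417} (1991).

\bibitem{Zha} Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano
varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}
\end{document}
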